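\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\B}{\mathbb{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of a relative isoperimetric comparison]{A short proof of the isoperimetric comparison for nonnegatively curved surfaces with uniformly convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xia and Zheng showed that, among compact surfaces with $K\ge0$ and boundary curvature at least $1$, the unit disk has the least normalized relative isoperimetric profile, and that any other such surface has a strictly larger profile on $(0,1)$. We give a shorter proof. The normal speed $u$ of the model arcs satisfies $|u'|\le u$ on the whole real line, so it can serve unchanged as a test function on a free-boundary arc of any length. One integration by parts then gives the comparison and its rigidity together.
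\end{abstract}
\maketitle

\section{Introduction}

By the L\'evy--Gromov inequality \cite{Gr}, the round sphere has the least normalized isoperimetric profile among closed $n$-manifolds with $\Ric\ge n-1$. Gromov derived this from the volume estimate of Heintze--Karcher \cite{HK}, and Bayle \cite{Ba} derived it from the second variation of isoperimetric regions. Bayle--Rosales \cite{BR} carried the second method over to manifolds with convex boundary, where the model is the hemisphere.

Positivity of the curvature can also be moved to the boundary. Complete manifolds with $\Ric\ge0$ and $\II_{\partial M}\ge1$ are compact by a theorem of Yan--Zhu \cite{YZ}, and Xia--Zheng \cite{XZ} asked whether the Euclidean unit ball $\B^n$ is their isoperimetric model. They proved this for $n=2$ in \cite{XZ} and for $n=3$ in \cite{XZ3}. For surfaces whose boundary curvature is identically $1$, the inequality also follows from the contracting transport map of Aryan--Han--Zhu \cite{AHZ}, which is built from a free-boundary Weyl embedding and inverse mean curvature flow.

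We write $|\cdot|$ for area or length, and $P(E)=|\partial^*E\cap\operatorname{int}M|$ for the relative perimeter of a set $E\subset M$ of finite perimeter.

\begin{defn}
The normalized relative isoperimetric profile of $M$ is
\[
 h_M(t)=\frac1{|M|}\inf\{P(E):E\subset M,\ |E|=t|M|\},\qquad 0\le t\le1.
\]
A set attaining the infimum is an \emph{isoperimetric region}.
\end{defn}

The purpose of this note is to simplify the proof of the two-dimensional result. Let $K_M$ be the Gaussian curvature of $M$ and $\kappa_{\partial M}$ the geodesic curvature of its boundary.

\begin{thm}[Xia--Zheng \cite{XZ}]\label{thm:main}
Let $M$ be a compact connected Riemannian surface with smooth nonempty boundary, such that $K_M\ge0$ and $\kappa_{\partial M}\ge1$. Then
\[
 h_M(t)\ge h_{\B^2}(t),\qquad 0\le t\le1,
\]
and the two sides agree at some $t\in(0,1)$ exactly when $M$ is isometric to $\B^2$.
\end{thm}

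\medskip
\noindent\textbf{Proof strategy.}
As in \cite{XZ}, we apply the second variation to a region at which the comparison is worst. This method goes back to \cite{BP,SZ,Ba,BR}, and nonconstant variations of free-boundary arcs were used in a related comparison by Andrews--Bryan \cite{AB}. The formula for the model speed and the Gauss--Bonnet argument against closed curves are taken from \cite{XZ}.

The main obstacle is that an arc of curvature $k$ in $M$ need not be as long as the model arc of curvature $k$. In \cite[Section~4]{XZ} this is met by solving a Robin problem for each curvature $k$ and length $L$, computing the energy $\widehat Q(k,L)$ of the solution, showing that it is well defined, and proving that $L\widehat Q(k,L)$ increases with $L$. We observe that no adjustment to the length is needed. The model speed $u$ solves $u''+k^2u=1$, and it satisfies $|u'|\le u$ \emph{everywhere}. So the boundary terms in the second variation have the right sign wherever the arc ends. What remains is the fact that a function increasing in $|s|$ has a smaller mean over a shorter centered interval.

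The rest of the argument shortens too. We use only an upper bound for the length of one boundary component, so the boundary need not be connected. We minimize perimeter minus a function of area, so we need neither continuity of $h_M$ nor support functions. The model arcs enter only as competitors, so we do not use the solution of the isoperimetric problem in $\B^2$. Finally, we obtain strict inequality whenever $|M|<\pi$, so the equality case needs no separate variational analysis.

Section~2 recalls standard facts. Section~3 treats the model arcs, Section~4 contains the second variation estimate, and Section~5 proves Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Disclosure on AI assistance.}
This note was produced by a large language model.

\section{Preliminaries}

From now on $M$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:area}
The surface $M$ is diffeomorphic to a disk, and
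\begin{equation}\label{eq:area}
 2|M|\le|\partial M|\le\int_{\partial M}\kappa_{\partial M}=2\pi-\int_MK_M\le2\pi.
\end{equation}
If $|M|=\pi$, then $M$ is isometric to $\B^2$.
\end{prop}

\begin{proof}
The Gauss--Bonnet formula gives $\chi(M)>0$. So $M$ is a disk, and all of \eqref{eq:area} follows except the first inequality, which is that of Heintze--Karcher \cite{HK}. To see it, follow an inward normal geodesic from $\partial M$ up to its cut point. The Jacobian $J(r)>0$ of the normal exponential map satisfies $J''=-K_MJ\le0$, $J(0)=1$ and $J'(0)\le-1$. Hence $J\le1-r$, and $|M|\le|\partial M|\int_0^1(1-r)\dd r$.

If $|M|=\pi$, then \eqref{eq:area} forces $K_M\equiv0$, $\kappa_{\partial M}\equiv1$ and $|\partial M|=2\pi$. The developing map is then an isometric immersion of $M$ in the plane that takes $\partial M$ once around a unit circle. By counting degree, it is a bijection onto the disk bounded by that circle.
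\end{proof}

We use three classical facts, which hold on any compact connected surface with smooth boundary. For (a) and (b) see \cite[Section~2, in particular Proposition~2.3]{BR}. For (c) see \cite[Theorem~2.5]{SZ} and \cite[proof of Theorem~3.2]{BR}.

\begin{enumerate}
\item[(a)] A sequence of sets with bounded perimeter has a subsequence converging in $L^1$, and $P$ is lower semicontinuous under this convergence. In particular, isoperimetric regions exist for every area.

\item[(b)] Let $E$ be an isoperimetric region with $0<|E|<|M|$. After changing $E$ by a null set, its relative boundary is a nonempty finite disjoint union of smooth embedded curves of constant geodesic curvature. Each is a closed curve in $\operatorname{int}M$ or a \emph{free-boundary arc}, that is, an arc meeting $\partial M$ only at its two ends, and orthogonally there.

\item[(c)] Let $\gamma$ be one of these curves, $N$ its unit normal pointing out of $E$, and $\kappa_\gamma=\operatorname{div}_\gamma N$ its curvature. Given a smooth $u>0$ on $\gamma$, flow $E$ along a vector field that is tangent to $\partial M$, equals $uN$ on $\gamma$ and vanishes near the other curves. The area $a(\tau)$ and perimeter $p(\tau)$ satisfy, at $\tau=0$,
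\[
 a'=\int_\gamma u\dd s,\qquad p'=\kappa_\gamma a',\qquad p''-\kappa_\gamma a''=Q(u),
\]
where
\[
 Q(u)=\int_\gamma\bigl((u')^2-(\kappa_\gamma^2+K_M)u^2\bigr)\dd s-\sum_{\partial\gamma}\kappa_{\partial M}u^2.
\]
\end{enumerate}

\begin{prop}\label{prop:min}
Let $\Phi$ be continuous on $[0,|M|]$ and smooth on $(0,|M|)$. Then $P(E)-\Phi(|E|)$ has a minimizer among all sets of finite perimeter. If a minimizer $E$ has $0<|E|<|M|$, then \textup{(b)} applies to it, and each component $\gamma$ of its relative boundary satisfies
\begin{equation}\label{eq:stability}
 \kappa_\gamma=\Phi'(|E|),\qquad Q(u)\ge\Phi''(|E|)\Bigl(\int_\gamma u\dd s\Bigr)^2
\end{equation}
for every smooth $u>0$ on $\gamma$.
\end{prop}

\begin{proof}
Existence follows from (a), and a minimizer is an isoperimetric region for its own area. With the notation of (c), the function $p(\tau)-\Phi(a(\tau))$ is least at $\tau=0$. Its first derivative there vanishes and its second derivative is nonnegative, which is \eqref{eq:stability}.
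\end{proof}

\section{The arcs of the model space \texorpdfstring{$\B^2$}{B2}}

For $k\in\mathbb R$ put $\varphi=\arctan k$. If $k>0$, let $E_k$ be the intersection of $\B^2$ with a disk of radius $1/k$ whose boundary is orthogonal to $\partial\B^2$. Let $E_0$ be a half-disk, and let $E_{-k}=\B^2\setminus E_k$ for $k>0$.

For $k>0$, the two centers and the two corners of $E_k$ span a kite of area $1/k$. Its angle is $\pi-2\varphi$ at the center of $\B^2$ and $2\varphi$ at the other center. The two corresponding sectors cover the kite and overlap in $E_k$. Hence the relative perimeter and the area of $E_k$ are
\[
 L_0(k)=\frac{2\varphi}k,\qquad A_0(k)=\frac\pi2-\varphi+\frac{\varphi}{k^2}-\frac1k.
\]
Since $L_0$ is even and $A_0-\pi/2$ is odd, these formulas also hold for $k<0$. They extend smoothly to $k=0$, with the correct values $2$ and $\pi/2$.

Define positive even functions on $\mathbb R$ by
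\[
 u_k(s)=\frac{1-\cos\varphi\cos ks}{k^2}\quad(k\ne0),\qquad
 u_0(s)=\lim_{k\to0}u_k(s)=\frac{1+s^2}2,
\]
and set
\[
 m(k)=\int_{-L_0(k)/2}^{L_0(k)/2}u_k(s)\dd s>0.
\]
Up to a constant factor, $u_k$ is the normal speed of the model arcs found in \cite[Section~3]{XZ}, although we shall not need this. Since $|k|L_0(k)/2<\pi/2$, the function $u_k$ is strictly increasing on $[0,L_0(k)/2]$.

\begin{prop}\label{prop:model}
The map $A_0:\mathbb R\to(0,\pi)$ is a diffeomorphism. Define $I$ by $I(A_0(k))=L_0(k)$ and $I(0)=I(\pi)=0$. Then $I$ is continuous on $[0,\pi]$ and smooth on $(0,\pi)$, and
\[
 I'(A_0(k))=k,\qquad I''(A_0(k))=-\frac1{m(k)},\qquad \pi h_{\B^2}(t)\le I(\pi t).
\]
\end{prop}

\begin{proof}
For $k\ne0$, integrating $u_k$ and differentiating with $\dd\varphi/\dd k=\cos^2\varphi$ give
\[
 m=\frac{L_0-2\cos^2\varphi}{k^2},\qquad A_0'=-m,\qquad L_0'=-km.
\]
The last two identities hold at $k=0$ by continuity. As $k\to+\infty$ or $-\infty$, the area $A_0$ tends to $0$ or $\pi$ respectively, and $L_0$ tends to $0$. This gives the statements about $A_0$ and the regularity of $I$, and the chain rule gives $I'$ and $I''$. The last inequality holds because $E_k$ is a competitor in the definition of $h_{\B^2}$.
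\end{proof}

\section{A second variation estimate}

The following estimate places no restriction on the length of the arc.

\begin{prop}\label{prop:key}
Let $\gamma\subset M$ be a free-boundary arc of constant curvature $k$ and length $\ell$, parametrized by arclength $s\in[-\ell/2,\ell/2]$. Then
\[
 Q(u_k)\le-\int_\gamma u_k\dd s.
\]
\end{prop}

\begin{proof}
Write $u=u_k$. Then $u''+k^2u=1$ and, since $k\cos\varphi=\sin\varphi$,
\[
 u\pm u'=\frac{1-\cos(ks\pm\varphi)}{k^2}\ge0.
\]
For $k=0$ the middle expression is $(s\pm1)^2/2$. Thus $|u'|\le u$ on $\mathbb R$. We use $K_M\ge0$ and $\kappa_{\partial M}\ge1$, and integrate by parts:
\[
 Q(u)\le-\int_\gamma u\,(u''+k^2u)\dd s+\sum_{\partial\gamma}u\,(|u'|-u)\le-\int_\gamma u\dd s.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:area}, either $M$ is isometric to $\B^2$, and the two profiles coincide, or $c:=|M|/\pi<1$. Assume the latter, and put $\Phi(a)=cI(a/c)$ for $0\le a\le|M|$. We claim that
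\begin{equation}\label{eq:claim}
 P(E)>\Phi(|E|)\qquad\text{whenever }0<|E|<|M|.
\end{equation}
This proves the theorem. Indeed, both profiles vanish at $0$ and $1$, and for $0<t<1$ an isoperimetric region of area $t|M|$ gives
\[
 h_M(t)>\frac{\Phi(t|M|)}{|M|}=\frac{I(\pi t)}\pi\ge h_{\B^2}(t).
\]

Suppose that \eqref{eq:claim} fails for some set. Either that set minimizes $P(E)-\Phi(|E|)$, or the minimum is negative. As the functional vanishes on $\varnothing$ and $M$, in both cases there is a minimizer $E$ with $0<|E|<|M|$ and $P(E)\le\Phi(|E|)$. Choose $k$ with $A_0(k)=|E|/c$, and write $L=L_0(k)$ and $m=m(k)$. By Proposition~\ref{prop:model},
\[
 \Phi(|E|)=cL,\qquad\Phi'(|E|)=k,\qquad\Phi''(|E|)=-\frac1{cm}.
\]
Let $\gamma$ be any component of the relative boundary of $E$. It has curvature $k$ by \eqref{eq:stability}, and length $\ell\le P(E)\le cL$.

If $\gamma$ is closed, it bounds a disk $U\subset M$. The Gauss--Bonnet formula and \eqref{eq:area} give
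\[
 2|M|\le2\pi-\int_UK_M\le|k|\ell\le c|k|L=2c|\varphi|<|M|,
\]
which is absurd.

So $\gamma$ is a free-boundary arc. By \eqref{eq:stability} and Proposition~\ref{prop:key},
\[
 -\frac1{cm}\Bigl(\int_\gamma u_k\dd s\Bigr)^2\le Q(u_k)\le-\int_\gamma u_k\dd s,
\]
that is, $\int_\gamma u_k\dd s\ge cm$. But $u_k$ is positive, even, and strictly increasing on $[0,L/2]$, and $c<1$. Hence
\[
 \int_\gamma u_k\dd s\le\int_{-cL/2}^{cL/2}u_k(s)\dd s=c\int_{-L/2}^{L/2}u_k(cs)\dd s<cm.
\]
This contradiction proves \eqref{eq:claim}.
\end{proof}

\begin{rem}
Applying \eqref{eq:claim} to Euclidean disks of radius $r<1$ and letting $r\to1$ gives $\pi h_{\B^2}(t)=I(\pi t)$. So the classical fact that the regions $E_k$ are isoperimetric in $\B^2$ comes out of the same argument.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} B.~Andrews and P.~Bryan, \emph{A comparison theorem for the isoperimetric profile under curve-shortening flow}, Comm. Anal. Geom. \textbf{19} (2011); arXiv:1104.0759.

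\bibitem{AHZ} S.~Aryan, B.-X.~Han and Z.-N.~Zhu, \emph{Contracting transport maps on Riemannian manifolds}, arXiv:2607.27711.

\bibitem{BP} C.~Bavard and P.~Pansu, \emph{Sur le volume minimal de $\mathbb R^2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 479--490.

\bibitem{Ba} V.~Bayle, \emph{A differential inequality for the isoperimetric profile}, Int. Math. Res. Not. (2004), no.~7, 311--342.

\bibitem{BR} V.~Bayle and C.~Rosales, \emph{Some isoperimetric comparison theorems for convex bodies in Riemannian manifolds}, Indiana Univ. Math. J. \textbf{54} (2005), 1371--1394; arXiv:math/0311304.

\bibitem{Gr} M.~Gromov, \emph{Paul L\'evy's isoperimetric inequality}, Appendix~C in Metric Structures for Riemannian and Non-Riemannian Spaces, Birkh\"auser, 1999.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

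\bibitem{SZ} P.~Sternberg and K.~Zumbrun, \emph{On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint}, Comm. Anal. Geom. \textbf{7} (1999), 199--220.

\bibitem{XZ} C.~Xia and J.~Zheng, \emph{Isoperimetric comparison for surfaces with nonnegative curvature and uniformly convex boundary}, arXiv:2611.11728.

\bibitem{XZ3} C.~Xia and J.~Zheng, \emph{Isoperimetric comparison for $3$-manifolds with nonnegative Ricci curvature and uniformly convex boundary}, arXiv:2612.15076.

\bibitem{YZ} Z.~Yan and X.~Zhu, \emph{Nonnegative Ricci curvature and uniformly convex boundary forces compactness}, arXiv:2605.31477.

\end{thebibliography}

\end{document}
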